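\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An elementary derivation of the separating time of Wright--Fisher diffusion path measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The laws of two Wright--Fisher diffusions with different mutation and selection parameters are equivalent up to a random time, their separating time, and singular from then on. Jenkins determined this time, and the associated density process, using the theory of separating times for general one-dimensional diffusions. We give a short proof of his theorem which uses only textbook stochastic calculus. The main observation is that, immediately after a visit to an endpoint, the dyadic difference quotients of the path average to the drift at that endpoint. This follows from It\^o's isometry, and it replaces all analysis of separating points. The answer takes the form of a single formula, valid for all parameters and all initial states, entrance boundaries included.
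\end{abstract}

\section{Introduction}
Let $X$ be the solution on $[0,1]$ of the stochastic differential equation
\begin{equation}\label{eq:SDE}
\dd X_t=\mu_\theta(X_t)\dd t+\sigma(X_t)\dd W_t,\qquad X_0=x_0,
\end{equation}
with coefficients
\[
\mu_\theta(x)=\tfrac12\left[\alpha(1-x)-\beta x+\gamma x(1-x)\eta(x)\right],\qquad \sigma(x)=\sqrt{x(1-x)}.
\]
This is the \emph{Wright--Fisher diffusion}, the standard model for the frequency of an allele in a large population. The parameter $\theta=(\alpha,\beta,\gamma)\in\Theta=[0,\infty)^2\times\bR$ consists of two mutation rates and a selection coefficient, and $\eta$ is a fixed Lipschitz function on $[0,1]$, not identically zero. Write $\bP_\theta$ for the law of $X$. Likelihood inference from an observed path depends on knowing for how long two such laws remain equivalent. This is recorded by their \emph{separating time} \citep{CU06}.

If only $\gamma$ varies then the laws are equivalent on bounded time intervals, a result going back to \citet{D78}. The general case was settled by \citet[Theorem~3.4]{J24}, and his is the only proof known to us. It rests on the theorem of \citet{CU26}, which describes the separating time of two arbitrary regular diffusions in terms of their scale functions and speed measures. Jenkins checks the conditions of that theorem in the interior and at the endpoints, and evaluates its conclusion in fourteen cases. He then identifies the density process through a martingale representation theorem.

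Here we prove the same theorem without these tools. Let $D$ be the set of endpoints at which the two drifts differ. There are three things to consider.
\begin{itemize}
\item Until $X$ hits $D$, Girsanov's theorem gives equivalence.
\item At an endpoint, the noise accumulated over a time $h$ is of order $h$ rather than $\sqrt h$. Each dyadic time scale therefore supplies an estimate of the drift with bounded variance, and the noise terms at different scales are uncorrelated. Averaging recovers the drift exactly, so the laws are singular once $X$ hits $D$.
\item If $X$ never hits $D$, then either it is absorbed and nothing more is learned, or its time averages reveal $\theta$.
\end{itemize}
The simplification comes from the second point. Separating times are defined for a right-continuous filtration, so we may look infinitesimally beyond the hitting time and need not study the approach to the boundary. One calculation then covers exit, reflecting and entrance boundaries.

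Several of the ideas are due to others. Singularities carried by the germ of a Markov process were considered by \citet{D68}, and the distinction between separation on approaching and on leaving a boundary appears in \citet{DLR21} and \citet{CU26}. Germ singularity was proved for Bessel processes by \citet{CU06}. For \eqref{eq:SDE} it was proved by \citet[Section~5]{J24}, separately from his main theorem, using local times at a reflecting endpoint and, at an entrance boundary, a Bessel comparison together with a logarithmic average due to \citet{C01}. The localised Girsanov identity in Lemma~\ref{lem:girsanov} is of a standard kind; see \citet{CFY05}, \citet{R15} and, for a recent account, \citet{BX26}. That ergodicity should force separation at time infinity is noted in \citet[Remark~3.3]{J24}. Our contribution is the estimator of Lemma~\ref{lem:germ} and its use in place of the general theory.

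Section~\ref{sec:prelim} fixes notation and lists the classical facts that we use. The theorem is stated and proved in Section~\ref{sec:main}. For completeness, Appendix~\ref{sec:app} derives the required long-time and boundary behaviour of $X$ from It\^o's formula.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Separating times}
Let $X$ be the coordinate process on $\Omega=C([0,\infty),[0,1])$. Let $\cF=\cF_\infty$ be the $\sigma$-field that it generates and $(\cF_t)$ the right-continuous version of its natural filtration. For a stopping time $\tau$ with values in $[0,\infty]$, the $\sigma$-field $\cF_\tau$ consists of those $A\in\cF$ with $A\cap\{\tau\le t\}\in\cF_t$ for all finite $t$.

Fix $x_0\in[0,1]$ and $\theta_i=(\alpha_i,\beta_i,\gamma_i)\in\Theta$ for $i=0,1$, and abbreviate $\bP_i=\bP_{\theta_i}$ and $\mu_i=\mu_{\theta_i}$. Write $\bP_i^\tau$ for the restriction of $\bP_i$ to $\cF_\tau$. Given $B\in\cF_\tau$, we say that $\bP_0^\tau\sim\bP_1^\tau$ \emph{on} $B$ if the two measures have the same null sets among the $\cF_\tau$-measurable subsets of $B$. We say that $\bP_0^\tau\perp\bP_1^\tau$ \emph{on} $B$ if $\bP_0(B\cap G)=0=\bP_1(B\setminus G)$ for some $G\in\cF_\tau$. Adjoin to $[0,\infty]$ a point $\delta>\infty$, to be read as `never'.

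\begin{definition}\label{def:S}
A map $S:\Omega\to[0,\infty]\cup\{\delta\}$, with $\{S\le t\}\in\cF_t$ for all $t\in[0,\infty]$, is a \emph{separating time} for $\bP_0$ and $\bP_1$ if, for every stopping time $\tau$,
\[
\bP_0^\tau\sim\bP_1^\tau\ \text{ on }\{\tau<S\},\qquad \bP_0^\tau\perp\bP_1^\tau\ \text{ on }\{\tau\ge S\}.
\]
\end{definition}

The separating time is unique up to a set null under both measures \citep[Theorem~2.1]{CU06}, so it is enough to check the definition for one candidate. For a closed set $C\subseteq[0,1]$ put $T_C=\inf\{t\ge0:X_t\in C\}$, with $\inf\emptyset=\infty$. Let $\overline T_C$ equal $T_C$ when this is finite and $\delta$ otherwise. For $C=\{z\}$ we write $T_z$ and $\overline T_z$.

\subsection{Classical properties of the diffusion}
Equation \eqref{eq:SDE} has a unique strong solution in $[0,1]$, and this solution is strong Markov with respect to $(\cF_t)$. Pathwise uniqueness is the Yamada--Watanabe theorem for a Lipschitz drift and a $\frac12$-H\"older diffusion coefficient \citep[Ch.~IX, Sec.~3]{RY99}. As usual it holds locally: a process which solves \eqref{eq:SDE} up to a stopping time agrees until then with the strong solution driven by the same Brownian motion.

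Put
\[
m_\theta(x)=x^{\alpha-1}(1-x)^{\beta-1}\exp\left(\gamma\int_0^x\eta(y)\dd y\right),\qquad 0<x<1.
\]
When $\alpha,\beta>0$, let $\pi_\theta$ be the probability measure with density proportional to $m_\theta$, which is Wright's stationary distribution. The following facts are well known, and are reproved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:classical}
The following hold $\bP_\theta$-a.s.
\begin{enumerate}[(a)]
\item If $\alpha\beta=0$, then $X$ reaches the set $\{e\in\{0,1\}:\mu_\theta(e)=0\}$ in finite time and is constant from then on.
\item If $\alpha,\beta>0$ and $g$ is a polynomial, then $n^{-2}\int_0^{n^2}g(X_s)\dd s\to\int g\dd\pi_\theta$ as $n\to\infty$ through the integers.
\item If $\alpha\ge1$ and $x_0\ne0$, then $T_0=\infty$. If $\beta\ge1$ and $x_0\ne1$, then $T_1=\infty$.
\end{enumerate}
\end{lemma}

We write $I_\theta$ for the interval obtained from $[0,1]$ by removing $0$ if $\alpha\ge1$ and removing $1$ if $\beta\ge1$.

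\subsection{The candidate density}
Let
\[
D=\{e\in\{0,1\}:\mu_0(e)\ne\mu_1(e)\}.
\]
Thus $0\in D$ exactly when $\alpha_0\ne\alpha_1$, and $1\in D$ exactly when $\beta_0\ne\beta_1$. On $(0,1)$ define $b=(\mu_1-\mu_0)/\sigma$, that is,
\begin{equation}\label{eq:b}
b(x)=\frac{\alpha_1-\alpha_0}{2}\sqrt{\frac{1-x}{x}}-\frac{\beta_1-\beta_0}{2}\sqrt{\frac{x}{1-x}}+\frac{\gamma_1-\gamma_0}{2}\sqrt{x(1-x)}\,\eta(x),
\end{equation}
and set $b(0)=b(1)=0$. On $[0,1]\setminus D$ the function $b$ is continuous and satisfies $\sigma b=\mu_1-\mu_0$. Put $H_t=\int_0^tb^2(X_s)\dd s$ and $\zeta=\inf\{t:H_t=\infty\}$, so that $\zeta\ge T_D$. Under $\bP_0$ define
\begin{equation}\label{eq:Z}
Z_t=\begin{cases}\exp\left(\int_0^tb(X_s)\dd W_s-\frac12H_t\right),&t<\zeta,\\ 0,&t\ge\zeta.\end{cases}
\end{equation}
This is a functional of $X$, since $\sigma(X_s)\dd W_s=\dd X_s-\mu_0(X_s)\dd s$ and $b$ vanishes wherever $\sigma$ does. If the exponential is stopped at $\inf\{s:H_s\ge n\}$, it has mean one by Novikov's criterion. On $\{t<\zeta\}$ its value at time $t$ is $Z_t$ for all large $n$. Fatou's lemma therefore gives
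\begin{equation}\label{eq:fatou}
\bE_0[Z_t]\le1.
\end{equation}

\section{Separating time of the Wright--Fisher diffusion}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\theta_0,\theta_1\in\Theta$ and $x_0\in[0,1]$.
\begin{enumerate}[(a)]
\item The separating time for $\bP_0$ and $\bP_1$ is
\begin{equation}\label{eq:S}
S=\begin{cases}
\overline T_D&\text{if }\theta_0=\theta_1,\text{ or }\alpha_0=\alpha_1=0,\text{ or }\beta_0=\beta_1=0,\\
T_D&\text{otherwise.}
\end{cases}
\end{equation}
In particular, if $x_0\in I_{\theta_1}$ then $S$ is given $\bP_1$-a.s.\ by Table~\ref{tab:S}.
\item If $\bP_1(S\ge\infty)=1$, then $\bP_1^t\ll\bP_0^t$ and $\dd\bP_1^t/\dd\bP_0^t=Z_t$ for every finite $t$, and $Z$ is a $\bP_0$-martingale. Moreover, $\bP_1$-a.s., $b$ is continuous and equal to zero at each endpoint visited by $X$.
\item If $\bP_1(S=\delta)=1$, then the martingale $Z$ is uniformly integrable.
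\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering
\caption{\label{tab:S}Formula \eqref{eq:S} under $\bP_1$, for $\theta_0\ne\theta_1$, $x_0\in I_{\theta_1}$ and $\alpha_1\le\beta_1$. For $\alpha_1>\beta_1$, exchange the endpoints. The last column gives the matching case in Table~1 of \citet{J24}. His case (i) is $\theta_0=\theta_1$, for which $S=\delta$, and his case (iii) is the mirror image of (ii).}
\medskip
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{clcc}
\hline
$D$&Mutation rates&$S$&Case\\
\hline
$\emptyset$&$\alpha_1=0$&$\delta$&(ii)\\
&$\alpha_1>0$&$\infty$&(iv)\\
\hline
$\{0\}$&$\beta_1=0$&$\overline T_0$&(v)\\
&$\alpha_1<1$, $\beta_1>0$&$T_0$&(viii)\\
&$\alpha_1\ge1$&$\infty$&(xiv)\\
\hline
$\{1\}$&$\alpha_1=0$, $\beta_1<1$&$\overline T_1$&(vi)\\
&$\alpha_1=0$, $\beta_1\ge1$&$\delta$&(x)\\
&$\alpha_1>0$, $\beta_1<1$&$T_1$&(xi)\\
&$\alpha_1>0$, $\beta_1\ge1$&$\infty$&(xii)\\
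\hline
$\{0,1\}$&$\beta_1<1$&$T_0\wedge T_1$&(vii)\\
&$\alpha_1<1\le\beta_1$&$T_0$&(ix)\\
&$\alpha_1\ge1$&$\infty$&(xiii)\\
\hline
\end{tabular}
\end{table}

\begin{remark}
Theorem~\ref{thm:main} contains Theorem~3.4 of \citet{J24}, which assumes $x_0\in I_{\theta_0}\cap I_{\theta_1}$. Our $D$ is the set listed under the heading $A$ in his table. Formula \eqref{eq:S} also covers a case not listed there, in which all four mutation rates vanish and $\gamma_0\ne\gamma_1$. The second term of \eqref{eq:b} is printed there with a plus sign; the minus sign is the one required by $\sigma b=\mu_1-\mu_0$.
\end{remark}

The proof uses two lemmas. The first recovers the drift at an endpoint from an arbitrarily short piece of the path. For $\omega\in\Omega$ define
\begin{equation}\label{eq:xi}
\xi(\omega)=\limsup_{n\to\infty}\frac1{n^2}\sum_{k=1}^{n^2}\frac{\omega(2h_k)-\omega(h_k)}{h_k},\qquad h_k=2^{-k}.
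\end{equation}
Deleting finitely many terms of the sum does not change $\xi$. Hence, for every $\varepsilon>0$, it is a measurable function of the restriction of $\omega$ to $[0,\varepsilon]$.

\begin{lemma}\label{lem:germ}
If $x_0\in\{0,1\}$ then, for every $\theta\in\Theta$, we have $\xi(X)=\mu_\theta(x_0)$ $\bP_\theta$-a.s.
\end{lemma}

\begin{proof}
Let $C=\max|\mu_\theta|$. As $x_0$ is an endpoint, $X_t-x_0$ has a fixed sign and $\sigma^2(x)\le|x-x_0|$. Therefore
\[
\bE_\theta[\sigma^2(X_t)]\le\big|\bE_\theta[X_t-x_0]\big|=\left|\bE_\theta\int_0^t\mu_\theta(X_s)\dd s\right|\le Ct.
\]
The $k$th term in \eqref{eq:xi} is $V_k+U_k$, where
\[
V_k=\frac1{h_k}\int_{h_k}^{2h_k}\mu_\theta(X_s)\dd s,\qquad U_k=\frac1{h_k}\int_{h_k}^{2h_k}\sigma(X_s)\dd W_s.
\]
By continuity, $V_k\to\mu_\theta(x_0)$. The $U_k$ are stochastic integrals over non-overlapping intervals, so they are orthogonal, and It\^o's isometry gives $\bE_\theta[U_k^2]\le2C$. Hence
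\[
\bE_\theta\Bigg[\sum_{n\ge1}\bigg(\frac1{n^2}\sum_{k=1}^{n^2}U_k\bigg)^2\Bigg]\le\sum_{n\ge1}\frac{2C}{n^2}<\infty,
\]
and so $n^{-2}\sum_{k\le n^2}U_k\to0$ a.s., as in the classical strong law for orthogonal random variables.
\end{proof}

The second lemma is Girsanov's theorem, applied away from $D$.

\begin{lemma}\label{lem:girsanov}
If $t<\infty$, $A\in\cF_t$ and $A\subseteq\{t<T_D\}$, then $\bP_1(A)=\bE_0[Z_t;A]$. In particular, $\bP_0(A)=0$ if and only if $\bP_1(A)=0$.
\end{lemma}

\begin{proof}
We may assume that $x_0\notin D$, since otherwise $A$ is null under both measures. Let
\[
\tau_n=n\wedge\inf\{s:\dist(X_s,D)\le1/n\},
\]
where $\dist(x,\emptyset)=\infty$. The events $\{t<\tau_n\}$ increase to $\{t<T_D\}$. Realise $X$ as the solution of \eqref{eq:SDE} with parameter $\theta_0$ on a space carrying $W$. Since $b(X)$ is bounded by a constant on $[0,\tau_n]$, the variable $Z_{\tau_n}$ is the density of a probability measure under which $W'=W-\int_0^{\cdot\wedge\tau_n}b(X_s)\dd s$ is a Brownian motion. Up to time $\tau_n$, the process $X$ solves \eqref{eq:SDE} with parameter $\theta_1$ and noise $W'$. It therefore agrees until then with the strong solution of that equation, whose law under the new measure is $\bP_1$. The event $A\cap\{t<\tau_n\}$ is determined by the path on $[0,\tau_n]$, so
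\[
\bP_1(A\cap\{t<\tau_n\})=\bE_0[Z_{\tau_n};A\cap\{t<\tau_n\}]=\bE_0[Z_t;A\cap\{t<\tau_n\}],
\]
the last step by optional stopping. Now let $n\to\infty$. The claim about null sets follows because $Z_t>0$ on $\{t<T_D\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\theta_0=\theta_1$ then $D=\emptyset$, $S=\delta$ and $Z=1$, and there is nothing to prove. Assume that $\theta_0\ne\theta_1$. Write $T=T_D$, and let
\[
K=\{e\in\{0,1\}:\mu_0(e)=\mu_1(e)=0\}
\]
be the set of endpoints which are absorbing under both measures.

(a) Define $S$ by \eqref{eq:S}; that is, $S=\overline T_D$ if $K\ne\emptyset$ and $S=T_D$ if $K=\emptyset$. Then $\{S\le t\}=\{T\le t\}\in\cF_t$ for finite $t$, and $\{S\le\infty\}\in\cF$. Fix a stopping time $\tau$ and partition $\Omega$ into the $\cF_\tau$-measurable sets
\[
\Omega_1=\{\tau<T\},\qquad\Omega_2=\{T\le\tau,\ T<\infty\},\qquad\Omega_3=\{\tau=T=\infty\}.
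\]
Definition~\ref{def:S} asks that $\bP_0^\tau$ and $\bP_1^\tau$ be equivalent on $\Omega_1$ and singular on $\Omega_2$. On $\Omega_3$ they must be equivalent if $K\ne\emptyset$ and singular if $K=\emptyset$.

\emph{Equivalence on $\Omega_1$.} An $\cF_\tau$-measurable set $A\subseteq\Omega_1$ is the union, over rational $q$, of the sets $A\cap\{\tau\le q<T\}\in\cF_q$. By Lemma~\ref{lem:girsanov}, each of these is null under both measures or under neither.

\emph{Singularity on $\Omega_2$.} The event
\[
G=\{T<\infty,\ \xi(X_{T+\cdot})=\mu_1(X_T)\}
\]
belongs to $\bigcap_{\varepsilon>0}\cF_{T+\varepsilon}=\cF_T$, so $G\cap\{T\le\tau\}\in\cF_\tau$. By the strong Markov property and Lemma~\ref{lem:germ}, we have $\xi(X_{T+\cdot})=\mu_i(X_T)$ $\bP_i$-a.s.\ on $\{T<\infty\}$. Since $\mu_0(X_T)\ne\mu_1(X_T)$, it follows that $\bP_0(\Omega_2\cap G)=0=\bP_1(\Omega_2\setminus G)$.

\emph{Equivalence on $\Omega_3$ when $K\ne\emptyset$.} Lemma~\ref{lem:classical}(a) applies to both measures: $\bP_i$-a.s., the path is absorbed at an endpoint where $\mu_i$ vanishes. On $\{T=\infty\}$ this endpoint is not in $D$, so it is in $K$. Hence any $\cF$-measurable set $A\subseteq\Omega_3$ agrees, a.s.\ under both measures, with
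\[
\bigcup_{n\ge1}\{X_{\cdot\wedge n}\in A,\ X_n\in K,\ n<T\}.
\]
The $n$th set lies in $\cF_n$, and by Lemma~\ref{lem:girsanov} it is null under both measures or under neither.

\emph{Singularity on $\Omega_3$ when $K=\emptyset$.} Suppose that $\alpha_i\beta_i=0$ for some $i$. By Lemma~\ref{lem:classical}(a), $\bP_i$-a.s.\ the path reaches an endpoint where $\mu_i$ vanishes. As $K=\emptyset$, this endpoint is in $D$. Thus $\bP_i(\Omega_3)=0$, and singularity is trivial. Otherwise all four mutation rates are positive. The function
\[
\Big(\log\frac{m_{\theta_1}}{m_{\theta_0}}\Big)'(x)=\frac{\alpha_1-\alpha_0}{x}-\frac{\beta_1-\beta_0}{1-x}+(\gamma_1-\gamma_0)\eta(x)
\]
is not identically zero, because $\theta_0\neq\theta_1$ and $\eta$ is bounded and not identically zero. So $\pi_{\theta_0}\ne\pi_{\theta_1}$, and some polynomial has different means under these two distributions. Lemma~\ref{lem:classical}(b) now shows that $\bP_0\perp\bP_1$ on $\cF$. This suffices, since every $\cF$-measurable subset of $\Omega_3$ belongs to $\cF_\tau$.

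This proves \eqref{eq:S}. Table~\ref{tab:S} is the same formula after discarding from $D$ any endpoint which, by Lemma~\ref{lem:classical}(c), is never hit under $\bP_1$.

(b) Here $\bP_1(T=\infty)=1$, which gives the assertion about $b$. By Lemma~\ref{lem:girsanov},
\[
\bP_1(A)=\bE_0[Z_t;A\cap\{t<T\}],\qquad A\in\cF_t.
\]
Taking $A=\Omega$ and comparing with \eqref{eq:fatou}, we see that $Z_t=0$ $\bP_0$-a.s.\ on $\{t\ge T\}$. Hence $\bP_1(A)=\bE_0[Z_t;A]$ for all $t$ and all $A\in\cF_t$. This identifies $Z$ as the density process and shows that it is a $\bP_0$-martingale.

(c) Taking $\tau=\infty$ in Definition~\ref{def:S} gives $\bP_1\ll\bP_0$ on $\cF$. By (b), $Z_t=\bE_0[\dd\bP_1/\dd\bP_0\mid\cF_t]$, and this family is uniformly integrable.
\end{proof}

\begin{remark}
If $x_0\in D$ then \eqref{eq:S} gives $S=0$. This recovers Theorem~5.8 of \citet{J24}, on instantaneous singularity from the boundary, without local times or Bessel processes. A different question, not part of Theorem~\ref{thm:main}, is whether a mutation rate can be recovered from the path strictly before $T_D$. We do not address it; see \citet[Corollary~6.2]{J24}.
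\end{remark}

\appendix
\section*{Appendix}
\section{Long-time and boundary behaviour}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:classical}]
The arguments are standard. Drop the subscript $\theta$, and let $\cL f=\frac12\sigma^2f''+\mu f'$ and $w=\sigma^2m$. On $(0,1)$ we have $w'=2\mu m$, so $\cL f=(wf')'/(2m)$. For a polynomial $g$, a solution of $\cL f=g$ on $(0,1)$ is therefore given by
\begin{equation}\label{eq:poisson}
f'(x)=\frac2{w(x)}\int_c^xg(y)m(y)\dd y,
\end{equation}
for any $c\in(0,1)$. If $\alpha>0$ we may also take $c=0$, and then $f$ is $C^2$ up to $0$. Indeed, write $w(x)=x^\alpha\phi(x)$ and $g(x)m(x)=x^{\alpha-1}\psi(x)$, where $\phi,\psi\in C^1[0,1)$ and $\phi>0$. Then
\[
f'(x)=\frac{2}{\phi(x)}\int_0^1s^{\alpha-1}\psi(sx)\dd s,
\]
which is in $C^1[0,1)$. Likewise, if $\beta>0$ and $c=1$, then $f$ is $C^2$ up to $1$.

(a) Let $E=\{e\in\{0,1\}:\mu(e)=0\}$. A constant path in $E$ solves \eqref{eq:SDE}, so the points of $E$ are absorbing, by uniqueness. To see that $E$ is reached, assume that $x_0\notin E$ and, by symmetry, that $\alpha=0$. In \eqref{eq:poisson} take $g=1$, with $c=1$ if $\beta>0$ and $c=\frac12$ if $\beta=0$. Then $f$ is $C^2$ and $\cL f=1$ on $[0,1]\setminus E$. At the points of $E$ the derivative $f'$ grows only logarithmically, so $f$ is bounded. With $\rho_n=n\wedge\inf\{t:\dist(X_t,E)\le1/n\}$, It\^o's formula gives
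\[
\bE[\rho_n]=\bE[f(X_{\rho_n})]-f(x_0)\le2\sup|f|.
\]
Since $\rho_n\uparrow T_E$, we obtain $\bE[T_E]<\infty$.

(b) Subtract a constant from $g$ so that $\int g\dd\pi=0$. The choices $c=0$ and $c=1$ in \eqref{eq:poisson} then agree, so $f\in C^2[0,1]$. By It\^o's formula,
\[
\frac1t\int_0^tg(X_s)\dd s=\frac{f(X_t)-f(x_0)}t-\frac1t\int_0^t(f'\sigma)(X_s)\dd W_s.
\]
The right-hand side has second moment $O(1/t)$, which is summable along $t=n^2$. It therefore tends to zero a.s.\ along this sequence.

(c) If $\alpha\ge1$ then, on $(0,1]$,
\[
\cL(-\log)(x)=\frac{(1-\alpha)(1-x)}{2x}+\frac{\beta-\gamma(1-x)\eta(x)}2\le C
\]
for some constant $C\ge0$. For $0<\varepsilon<x_0$, It\^o's formula gives
\[
\log(1/\varepsilon)\,\bP(T_0\le t)\le\bE[-\log X_{t\wedge T_\varepsilon}]\le-\log x_0+Ct.
\]
Letting $\varepsilon\downarrow0$ shows that $\bP(T_0\le t)=0$ for every $t$. The endpoint $1$ is symmetric.
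\end{proof}

\end{document}
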